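\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Optimal convergence rates for the Jin-Xin model under the diffusion
scaling, with large and rough data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the rate at which the one dimensional Jin-Xin model approaches its
parabolic limit, jointly in the singular parameter $\eps$ and in time. The data
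are arbitrary bounded integrable functions subject to the subcharacteristic
condition: they need not be small, smooth or well prepared. For fixed data and
$t\ge1$, the error in $L^2$ is $O(\eps^2t^{-1/4})$ for the limit equation. It
becomes $O(\eps^2t^{-3/4}\log(1+t))$ after an explicit correction of the viscosity, and
$O(\eps^2t^{-3/4})$ after a further cubic correction of the flux. These rates are
optimal. We prove them in every $L^p$ space and, for smooth data, for all space
derivatives in $L^2$. The proof combines a nonlinear hypocoercivity estimate, a
decomposition of the Green function which is uniform in $\eps$, and a Hopf-Cole
transformation of the hyperbolic solution.
\end{abstract}

\section{Introduction}
We study the relaxation system of Jin and Xin \cite{JX} in the diffusion scaling,
\begin{equation}\label{JX}
\begin{cases}
\partial_tu+\partial_xv=0,\\
\eps^2\partial_tv+\lambda^2\partial_xu=f(u)-v,
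\end{cases}
\qquad (u,v)|_{t=0}=(u_0,v_0).
\end{equation}
The unknowns are real functions of $(t,x)\in\R^+\times\R$, the parameters satisfy
$\lambda>0$ and $0<\eps\le1$, and the flux $f$ is smooth with $f(0)=0$. We write
\[
a=f'(0),\qquad b=f''(0),\qquad h(u)=f(u)-au .
\]
As $\eps\to0$, the first component converges to the solution of
\begin{equation}\label{limit}
\partial_tw+\partial_xf(w)=\lambda^2\partial_{xx}w,\qquad w(0)=u_0,
\end{equation}
see \cite{JL,BGN}. In the variables $f_{1,2}=\frac12(u\pm\eps v/\lambda)$, system
\eqref{JX} is the BGK model
\begin{equation}\label{BGK}
\partial_tf_{1,2}\pm\frac{\lambda}{\eps}\partial_xf_{1,2}
=\frac{M_{1,2}(u)-f_{1,2}}{\eps^2},\qquad
M_{1,2}(u)=\frac u2\pm\frac{\eps f(u)}{2\lambda},\qquad u=f_1+f_2 .
\end{equation}

For $\eps=1$, the large time behavior is described by diffusion waves
\cite{Chern}. Liu and Natalini \cite{LN} proved convergence to such a wave for
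$f(u)=bu^2/2$ and data with $|v_0|\le\lambda u_0$, under the subcharacteristic
condition. Other fluxes are treated in \cite{OZ,UK}, and general partially
dissipative systems in \cite{BHN}. For small, smooth and localized data, Kato and
Ueda \cite{KU} found the second asymptotic profile, which contains a factor
$\log t$. Fukuda \cite{F} studied slowly decaying data.

The limits $t\to\infty$ and $\eps\to0$ were coupled by R.~Bianchini \cite{B}, whose
work is our starting point. For small and smooth data with
$v_0=f(u_0)-\lambda^2\partial_xu_0$, the main estimate of \cite{B} is
\begin{equation}\label{old}
\|\partial_x^m(u-w)(t)\|_{L^2}\le C\eps\,(1+t)^{-1/4-\mu-m/2},\qquad 0\le\mu<1/2,
\end{equation}
where the allowed size of the data tends to zero as $\mu\to1/2$. Crin-Barat and
Shou \cite{CS} and Crin-Barat, Shou and Zhang \cite{CSZ} obtained $O(\eps)$ errors,
globally in time, for systems in any dimension with $f'(0)=0$ and small
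ill-prepared data. In one dimension their Besov spaces exclude integrable data of
nonzero mass. On bounded time intervals, and for smooth limit solutions, rates can
also be obtained by relative entropy. See \cite{B2} for \eqref{JX}, \cite{BM} for
a linear flux, and \cite{LT} for gas dynamics with friction, where the order
$\eps^2$ appears.

Here we replace $\eps$ by $\eps^2$ in \eqref{old}, we settle the endpoint
$\mu=1/2$, and we remove the assumptions of smallness and preparation and, for
$m=0$, of regularity. Our hypothesis is that, for a compact interval $I\ni0$ and
constants $\theta<1$ and $R$,
\begin{equation}\label{H}\tag{H}
\eps\max_I|f'|\le\theta\lambda,\qquad
f_i(0,x)\in M_i(I)\ \text{ a.e. }(i=1,2),\qquad
\|u_0\|_{L^1}+\eps\|v_0\|_{L^1}\le R .
\end{equation}
\emph{Every} pair $u_0,v_0\in L^1\cap L^\infty$ satisfies \eqref{H} for all small
$\eps$. Indeed, if $\|u_0\|_{L^\infty}+\eps\|v_0\|_{L^\infty}/\lambda\le R'$, one
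can take $I=[-2R',2R']$ and $\theta=1/2$ as soon as $\eps\max_I|f'|\le\lambda/2$.
On the other hand, \eqref{H} does not require $\eps$ to be small. Unless otherwise
stated, constants depend only on $f,\lambda,I,\theta,R$. We set
$\gamma_p=\frac12(1-\frac1p)$.

\begin{theorem}\label{T1}
Under \eqref{H}, problem \eqref{JX} has a unique bounded solution
$(u,v)\in C([0,\infty),L^1)$. For $1\le p\le\infty$,
\[
\|u(t)\|_{L^p}\le C(1+t)^{-\gamma_p}\quad(t\ge0),\qquad
\|v(t)-au(t)\|_{L^p}\le Ct^{-\gamma_p-1/2}\quad(t\ge1).
\]
\end{theorem}

Next, define
\[
\nu=\lambda^2-a^2\eps^2,\qquad \kappa_\eps=\frac{ab^2\eps^2}{4\nu},
\]
and consider the following family of equations, which contains \eqref{limit}:
\begin{equation}\label{par}
\partial_tw+\partial_x\big(f(w)+\kappa w^3\big)=d\,\partial_{xx}w,\qquad w(0)=u_0,
\qquad \nu\le d\le\lambda^2,\quad|\kappa|\le|\kappa_\eps| .
\end{equation}

\begin{theorem}\label{T2}
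Assume \eqref{H}, let $w$ solve \eqref{par}, and set
\[
\delta=\eps^2(1+\|v_0\|_{L^1}),\qquad
\Lambda(t)=\delta+|\kappa-\kappa_\eps|\log t+(d-\nu)\sqrt t .
\]
Then, for $1\le p\le\infty$,
\[
\|u(t)-w(t)\|_{L^p}\le
\begin{cases}
C\delta\,t^{-1},&0<t\le1,\\
C\Lambda(t)\,t^{-\gamma_p-1/2},&t\ge1 .
\end{cases}
\]
\end{theorem}

Thus, for fixed data and $t\ge1$, the error in $L^2$ is at most
\[
\begin{array}{ll}
C\eps^2t^{-1/4}&\text{for }(d,\kappa)=(\lambda^2,0),\\[2pt]
C\eps^2t^{-3/4}(1+|a|b^2\log t)&\text{for }(d,\kappa)=(\nu,0),\\[2pt]
C\eps^2t^{-3/4}&\text{for }(d,\kappa)=(\nu,\kappa_\eps).
\end{array}
\]
When $a=0$ the three equations coincide with \eqref{limit}. For smooth data the
estimate extends to derivatives and up to $t=0$.

\begin{theorem}\label{T3}
Let $m\ge0$. Assume \eqref{H} and $\|u_0\|_{H^{m+2}}+\eps\|v_0\|_{H^{m+1}}\le R$.
Let $\Lambda_m$ be defined as $\Lambda$, with $\delta$ replaced by
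$\delta_m=\delta+\eps^2\|v_0\|_{H^{m+1}}$. Then
\[
\|\partial_x^m(u-w)(t)\|_{L^2}\le C_m\,\Lambda_m(1+t)\,(1+t)^{-3/4-m/2},\qquad t\ge0 .
\]
\end{theorem}

The data of \cite{B} are covered as soon as $u_0\in W^{1,1}\cap H^{m+2}$, whatever
their size, for $\eps$ small. To state the optimality, let $m_0=\int u_0$ and
$g_d(y)=(4\pi d)^{-1/2}e^{-y^2/4d}$. Let $\chi_d$ be the profile of the Burgers
diffusion wave of mass $m_0$ and viscosity $d$:
\begin{equation}\label{chi}
2d\chi_d'=b\chi_d^2-y\chi_d,\qquad\int_\R\chi_d\,dy=m_0 .
\end{equation}

\begin{theorem}\label{T4}
Assume \eqref{H}, let $w$ solve \eqref{par}, and let $1\le p\le\infty$.
\begin{itemize}
\item[(i)] If $m_0\ne0$, there is $c>0$, depending also on $m_0$, such that
\[
\lim_{t\to\infty}t^{\gamma_p}\|u(t)-w(t)\|_{L^p}=\|\chi_\nu-\chi_d\|_{L^p}\ge c\,(d-\nu).
\]
\item[(ii)] If $m_0\ne0$ and $d=\nu$, then
\[
\lim_{t\to\infty}\frac{t^{\gamma_p+1/2}}{\log t}\|u(t)-w(t)\|_{L^p}
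=|\kappa-\kappa_\eps|\,\|\chi_\nu'\|_{L^p}\int_\R g_\nu\chi_\nu^2\,dy .
\]
\item[(iii)] If $u_0,v_0\in L^1\cap L^\infty$ are fixed, $u_0\ne0$, and $w$ solves
\eqref{limit}, then
\[
\liminf_{\eps\to0}\ \eps^{-2}\sup_{t>0}\ \min\{1,t\}\,\|u(t)-w(t)\|_{L^p}>0 .
\]
\end{itemize}
\end{theorem}

In the arXiv version of \cite{B}, estimate \eqref{old} is stated for the viscosity
$\lambda^2$, while the proof works with the viscosity $\nu$. By (i), the latter is
the correct choice when $\mu>0$ and $am_0\ne0$. With $(d,\kappa)=(\nu,0)$ and
$m_0\neq0$, part (ii) and Theorem~\ref{T2} show that the endpoint $\mu=1/2$ holds
if and only if $ab=0$.

As in \cite{BHN,UK,B}, we split the Green function into a parabolic part and a
damped hyperbolic part, and we use the Duhamel formula. The other ingredients are
listed below. Several of them are specific to scalar equations in one dimension,
and we make no claim about systems or higher dimensions.
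\begin{itemize}
\item The invariant region and the $L^1$ contraction come from \cite{N,BGN}, and
the kinetic entropy from \cite{Bou}. We add to the entropy a cross term of the
type introduced in \cite{DMS,BDMMS}. It generates a Dirichlet form, on which the
nonlinearity is controlled by the subcharacteristic condition alone.
\item The quadratic term is critical for large times, which is why \eqref{old}
needs small data. We cancel it by applying the Hopf-Cole transformation to the
primitive of $u$ itself. The transformation is used in \cite{KU,F} for the
equation linearized at the diffusion wave.
\item A weighted energy identity shows that the only resonant term left is
$\kappa_\eps u^3$. For $\eps=\lambda=1$, this coefficient, as well as the profile
behind (ii), was found in \cite{KU} for small, smooth and localized data.
\item For rough data, a direct estimate of the initial layer loses a factor
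$|\log\eps|$. We avoid this loss by a space-time $L^2$ bound on the primitive of
the linear error.
\end{itemize}

\section{General setting}
Replacing $x,v,f$ by $x/\lambda,v/\lambda,f/\lambda$, we assume $\lambda=1$. We set
\[
\tau=\eps^2,\qquad \jb t=1+t,\qquad D=\partial_t+a\partial_x,\qquad
h_\kappa(w)=h(w)+\kappa w^3 .
\]
Note that $1-\theta^2\le\nu\le d\le 1$ and $(d-\nu)+|\kappa|+|\kappa_\eps|\le C\tau$.
From now on $\|\cdot\|_p$ is the $L^p(\R)$ norm, and $\|\cdot\|_1$ also denotes the
total variation of a measure. We use the scaled norms
\[
\|z\|_{(t)}=\|z\|_1+t^{1/2}\|z\|_\infty,\qquad
[z]_{(t)}=\|z\|_{(t)}+t^{1/2}\|z_x\|_{(t)},
\]
so that $\|z\|_p\le t^{-\gamma_p}\|z\|_{(t)}$. The following elementary bounds,
valid for $\beta\ge0$, will be used without mention:
\[
e^{-ct/\tau}\le C_\beta(\tau/t)^\beta,\qquad
\int_0^t\tau^{-1}e^{-c(t-s)/\tau}\jb s^{-\beta}\,ds\le C_\beta\jb t^{-\beta}.
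\]
We also need a Gronwall inequality: for a bounded function $y\ge0$ on $(0,T]$,
\begin{equation}\label{gron}
y(t)\le A+C\int_0^t\big(s^{-1/2}+(t-s)^{-1/2}\big)y(s)\,ds
\quad\Longrightarrow\quad y\le C_TA .
\end{equation}
It follows by estimating $\sup e^{-Nt}y(t)$ with $N$ large.

\begin{lemma}\label{L:exist}
Under \eqref{H}, there is a unique bounded solution in $C([0,\infty),L^1)$. It
satisfies $f_i\in M_i(I)$, $u\in I$, and $\|u\|_p+\eps\|v\|_p\le C$ for
$1\le p\le\infty$. The map from the data to $(f_1,f_2)(t)$ is a contraction in $L^1$.
\end{lemma}
\begin{proof}
The integral form of \eqref{BGK} is
\[
f_{1,2}(t,x)=e^{-t/\tau}f_{1,2}(0,x\mp t/\eps)
+\int_0^t\tau^{-1}e^{-(t-s)/\tau}M_{1,2}(u)\big(s,x\mp(t-s)/\eps\big)\,ds .
\]
On $I$ we have $\frac{1-\theta}2\le M_i'\le\frac{1+\theta}2$ and $M_1(u)+M_2(u)=u$.
Hence the right hand side, which is a convex combination, preserves the conditions
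$f_i\in M_i(I)$. Moreover $\sum_i|M_i(u)-M_i(\bar u)|=|u-\bar u|\le\sum_i|f_i-\bar f_i|$.
Picard iteration in $C([0,T],L^1)$ and the Gronwall inequality give the result.
Uniqueness holds because $f$ is locally Lipschitz.
\end{proof}

Truncation and mollification of the data preserve \eqref{H}. Both \eqref{BGK} and
\eqref{par} are $L^1$ contractions. Therefore, in the proofs of the upper bounds,
we may and do assume $u_0,v_0\in C_c^\infty$. Then the solutions are smooth and
all the norms below are finite on bounded time intervals.

\begin{lemma}\label{L:energy}
For $t\ge0$, we have $\|u(t)\|_2+\eps\|u(t)\|_\infty\le C\jb t^{-1/4}$.
\end{lemma}
\begin{proof}
Let $J=v-f(u)$ and $\cH_i(z)=\int_0^zM_i^{-1}$, which is comparable to $z^2$.
Since $f_{1,2}-M_{1,2}(u)=\pm\eps J/2$ and $(M_i^{-1})'\ge1$,
\begin{equation}\label{entropy}
\begin{aligned}
\partial_t\big(\cH_1(f_1)+\cH_2(f_2)\big)&+\eps^{-1}\partial_x\big(\cH_1(f_1)-\cH_2(f_2)\big)\\
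&=-\tau^{-1}\sum_i\big(M_i^{-1}(f_i)-u\big)\big(f_i-M_i(u)\big)\le-\tfrac12J^2 .
\end{aligned}
\end{equation}
The total entropy $\cH(t)=\int(\cH_1(f_1)+\cH_2(f_2))\,dx$ is comparable to
$\|u\|_2^2+\tau\|v\|_2^2$ and to $\|u\|_2^2+\tau\|J\|_2^2$.

Set $\cA=1-\tau\partial_x^2$ and $\cB=\cA^{-1/2}\partial_x$. The kernel of
$\cA^{-1}$ is $e^{-|x|/\eps}/2\eps$, so
\[
\|\cB z\|_2^2=\tau^{-1}(z,z-\cA^{-1}z)_{L^2}
=\frac1{4\eps^3}\iint e^{-|x-y|/\eps}|z(x)-z(y)|^2\,dx\,dy .
\]
By \eqref{H}, this gives $\eps\|\cB f(u)\|_2\le\theta\|\cB u\|_2$. We also have
$\eps\|\cB J\|_2\le\|J\|_2$. The functional $\mathcal J=\tau(v,\cA^{-1}u_x)_{L^2}$
satisfies $|\mathcal J|\le C\cH$ and, by \eqref{JX},
\begin{align*}
\mathcal J'&=-\|\cB u\|_2^2-(\cA^{-1/2}J,\cB u)_{L^2}+\tau\|\cB v\|_2^2\\
&\le-\|\cB u\|_2^2+\|J\|_2\|\cB u\|_2+\big(\theta\|\cB u\|_2+\|J\|_2\big)^2
\le-\tfrac{1-\theta^2}2\|\cB u\|_2^2+C\|J\|_2^2 .
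\end{align*}
For a small $c_0>0$, the functional $\mathcal F=\cH+c_0\mathcal J$ is thus
comparable to $\cH$, and $\mathcal F'\le-c(\|\cB u\|_2^2+\|J\|_2^2)$. We now split
the frequencies at $|\xi|=\rho\le1$, as in \cite{S}:
\[
\|u\|_2^2\le C\rho\|u\|_1^2+2\rho^{-2}\|\cB u\|_2^2 .
\]
Hence $\mathcal F'\le-c_1\rho^2\mathcal F+C\rho^3$ for some $c_1>0$. The choice
$\rho^2=(1+c_1t)^{-1}$ gives $((1+c_1t)\mathcal F)'\le C\jb t^{-1/2}$. Therefore
$\cH(t)\le C\jb t^{-1/2}$, which is the $L^2$ bound.

Fix $(t,x)$ and let $X(s)=x-(t-s)/\eps$. Integrating \eqref{entropy} over the
region $t/2<s<t$, $y>X(s)$, we get
\[
\int_{t/2}^tf_2(s,X(s))^2\,ds\le C\eps\,\cH(t/2).
\]
Along $X$ we have $\tau\dot f_1=-(1-\omega)f_1+\omega f_2$, where
$\omega=M_1(u)/u\in[\frac{1-\theta}2,\frac{1+\theta}2]$. By the Cauchy-Schwarz
inequality,
\[
|f_1(t,x)|\le Ce^{-ct/\tau}+\tau^{-1}\int_{t/2}^te^{-c(t-s)/\tau}|f_2(s,X(s))|\,ds
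\le C\eps^{-1/2}\jb t^{-1/4}.
\]
The same argument applies to $f_2$.
\end{proof}

\begin{lemma}\label{L:par}
The solution of \eqref{par} takes values in $I$ and satisfies, for $j\ge0$,
\begin{equation}\label{wdecay}
\int_0^\infty\|w_x\|_2^2\,dt\le C,\qquad
\|\partial_x^jw(t)\|_p\le C_j\,t^{-j/2}\jb t^{-\gamma_p}.
\end{equation}
\end{lemma}
\begin{proof}
The first two claims and the case $j=0$ follow from the maximum principle, the
energy identity, the $L^1$ contraction, and the classical bound
$\|w(t)\|_\infty\le C(dt)^{-1/2}\|u_0\|_1$, which holds for every flux \cite{EZ}.
For fixed $t$, the function $\tilde w(s,y)=\jb t^{1/2}w(ts,ats+t^{1/2}y)$ solves
\[
\tilde w_s+\tilde h(\tilde w)_y=d\tilde w_{yy},\qquad
\tilde h(z)=(t\jb t)^{1/2}h_\kappa(\jb t^{-1/2}z).
\]
For $1/2\le s\le1$, the function $\tilde w$, and each derivative of $\tilde h$ on
its range, are bounded uniformly in $t$. Standard parabolic smoothing gives
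$\|\partial_y^j\tilde w(1)\|_p\le C_j\|\tilde w(1/2)\|_p$, and \eqref{wdecay} follows.
\end{proof}

\subsection{Conservative and dissipative variables}
Following \cite{BHN,B}, we use the dissipative variable $q=v-au$. We write
$q_0=q(0)$ and $P=q+2au$. System \eqref{JX} becomes
\begin{equation}\label{CD}
Du+q_x=0,\qquad \tau DP+\nu u_x=h(u)-q .
\end{equation}
We introduce the primitives
\[
U=\int_{-\infty}^xu,\qquad W=\int_{-\infty}^xw,\qquad E=U-W,
\]
which are uniformly bounded, and the operator
\[
\cL=\tau\partial_t^2+\partial_t+a\partial_x-\partial_x^2
=D-\nu\partial_x^2+\tau D(D-2a\partial_x).
\]
Then
\begin{equation}\label{prim}
DU=-q,\qquad \cL U=-h(u),\qquad DW=dw_x-h_\kappa(w).
\end{equation}

\section{The Green function of the linearized system}
Let $\Gamma$ solve $\cL\Gamma=0$ with $\Gamma(0)=0$ and $\tau\Gamma_t(0)$ equal to
the Dirac mass. Set $S=\Gamma+\tau D\Gamma-2a\tau\Gamma_x$, so that
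$DS=\nu\Gamma_{xx}$. A solution of $\cL z=F$ satisfies, for $t\ge t_0$,
\begin{equation}\label{duh}
z(t)=S(t-t_0)*z(t_0)+\tau\Gamma(t-t_0)*Dz(t_0)+\int_{t_0}^t\Gamma(t-s)*F(s)\,ds .
\end{equation}
We apply this formula to $U$, and then we take $\partial_x$ and $-D$:
\begin{align}
u(t)&=S(t)*u_0-\tau\Gamma_x(t)*q_0-\int_0^t\Gamma_x(t-s)*h(u(s))\,ds,\label{duhu}\\
q(t)&=-\nu\Gamma_x(t)*u_0+\tau D\Gamma(t)*q_0+\int_0^tD\Gamma(t-s)*h(u(s))\,ds.\label{duhq}
\end{align}

Let $\zeta=\eps\xi$ and $\alpha=\eps a\in[-\theta,\theta]$. In the Fourier variable $\xi$,
\[
\hat\Gamma=\frac{e^{\omega_+t}-e^{\omega_-t}}{\Delta},\qquad
\omega_\pm=\frac{-1\pm\Delta}{2\tau},\qquad\Delta=\sqrt{1-4\zeta^2-4i\alpha\zeta}.
\]

\paragraph{Low frequencies.}
Expanding the square root, we find
\[
\omega_+=-ia\xi-\xi^2\Omega(\zeta,\alpha),\qquad
\Omega=\nu+2i\alpha\nu\zeta+O(\zeta^2),\qquad
\Delta^{-1}=1+2i\alpha\zeta+O(\zeta^2),
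\]
with $\Omega$ analytic near $\zeta=0$. Choose $\zeta_0>0$, depending only on
$\theta$, such that $|\Delta-1|\le1/2$ and $\operatorname{Re}\Omega\ge\nu/2$ for
$|\zeta|\le\zeta_0$. Let $\phi(\zeta)$ be a smooth cutoff, equal to $1$ for
$|\zeta|\le\zeta_0/2$ and to $0$ for $|\zeta|\ge\zeta_0$. We define $K$, $K_1$ and
$\cK$ by
\[
\hat K=\phi\,\Delta^{-1}e^{\omega_+t},\qquad \hat K_1=\Omega\hat K,\qquad\Gamma=K+\cK .
\]
Then $\cL K=\cL\cK=0$ and $DK=\partial_x^2K_1$. Accordingly $S=S^\flat+S^\sharp$,
where $S^\flat$ and $S^\sharp$ are defined as $S$, with $K$ and $\cK$ in place of
$\Gamma$.

\paragraph{High and intermediate frequencies.}
The kernels depend on $\eps$ only through $\alpha$ and the scaling
$\eps^{-1}\Gamma(t/\tau,x/\eps)$. In this paragraph we therefore take $\eps=1$, and
the roots solve $\omega^2+\omega+i\alpha\xi+\xi^2=0$. For large $|\xi|$ they are
\begin{equation}\label{high}
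\pm i\xi-\tfrac12(1\pm\alpha)+O(1/\xi),
\end{equation}
with remainders analytic in $1/\xi$. A root $\omega=iy$, $y\in\R$, would satisfy
$y^2=\xi^2$ and $y=-\alpha\xi$, which forces $\xi=0$. By continuity and compactness,
\begin{equation}\label{gap}
\operatorname{Re}\omega_\pm\le-c\qquad\text{for }|\xi|\ge\zeta_0/2,\ |\alpha|\le\theta .
\end{equation}

\section{Green function estimates}
We will use the following fact about a symbol $\fm(\xi)$ and its inverse Fourier
transform $\check\fm$:
\begin{equation}\label{CB}
|\fm|+s^{-1/2}|\fm'|\le Ae^{-cs\xi^2}\quad\Longrightarrow\quad
\|\partial_x^j\check\fm\|_p\le C_jA\,s^{-\gamma_p-j/2}.
\end{equation}
It follows from $\|\check\fm\|_\infty\le\|\fm\|_1$ and
$\|\check\fm\|_1^2\le C\|\fm\|_2\|\fm'\|_2$, applied to $(i\xi)^j\fm$.

\begin{lemma}\label{L:green}
For $t\ge0$, $j\ge0$ and $1\le p\le\infty$,
\begin{gather}
\|\partial_x^jK\|_p+\|\partial_x^jK_1\|_p+\|\partial_x^jS^\flat\|_p
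\le C_j(t+\tau)^{-\gamma_p-j/2},\label{Kest}\\
\|\cK\|_1+\eps\|\cK_x\|_1+\tau\|D\cK\|_1+\|S^\sharp\|_1\le Ce^{-ct/\tau}.\label{cKest}
\end{gather}
Moreover $S^\sharp=\Sigma_{xx}$, with
$\|\Sigma\|_1+\eps\|\Sigma_x\|_1\le C\tau e^{-ct/\tau}$. In particular,
\[
\|\Gamma\|_1+\|S\|_1+\tau\|D\Gamma\|_1\le C,\qquad\|\Gamma_x\|_1\le C(t+\tau)^{-1/2}.
\]
\end{lemma}
\begin{proof}
The symbols $e^{ia\xi t}\hat K$ and $e^{ia\xi t}\hat K_1$ satisfy \eqref{CB} with
$s=t+\tau$ and $A=C$. Since $S^\flat=K+\tau\partial_x^2K_1-2a\tau K_x$, we obtain
\eqref{Kest}.

By scaling, it suffices to prove \eqref{cKest} for $\eps=1$. We have
$\hat\cK=(1-\phi)\hat\Gamma-\phi\Delta^{-1}e^{\omega_-t}$, and
$\operatorname{Re}\omega_-\le-1/2$ on the support of $\phi$. The function
$\hat\Gamma=2e^{-t/2}\Delta^{-1}\sinh(\Delta t/2)$ is entire in $\Delta^2$. So, by
\eqref{gap}, on bounded sets of frequencies $\hat\cK$ and its derivatives in $t$ and
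$\xi$ are $O(e^{-ct})$. Using \eqref{high} for large $|\xi|$, we see that each of
$\hat\cK$, $i\xi\hat\cK$ and $\partial_t\hat\cK$ has the form
\[
\sum_\pm c_\pm e^{\pm i\xi t-(1\pm\alpha)t/2}+\fm(t,\xi),\qquad
|\fm|+|\partial_\xi\fm|\le\frac{Ce^{-ct}}{1+|\xi|},
\]
with constants $c_\pm$. The sum is the transform of two damped Dirac masses, and
$\|\check\fm\|_1\le C\|\fm\|_{H^1}\le Ce^{-ct}$. This proves \eqref{cKest}.

Finally, $DS^\sharp=\nu\cK_{xx}$ and $S^\sharp\to0$ as $t\to\infty$. Hence we can take
\[
\Sigma(t,x)=-\nu\int_t^\infty\cK(s,x+a(s-t))\,ds. \qedhere
\]
\end{proof}

Let $G(t,x)=t^{-1/2}g_d((x-at)/\sqrt t)$ be the Green function of $D-d\partial_x^2$.

\begin{lemma}\label{L:compare}
Fix $T\ge1$. For $0<t\le T$ we can write $K-G=\Theta_x$ and $(S-G)*U(0)=L$, where
\begin{gather}
\|\partial_x^j\Theta\|_1\le C_{j,T}\,\tau t^{-(j+1)/2},\label{Theta}\\
\|L\|_p\le C_T\tau t^{-1/2},\qquad
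\|L_x\|_p\le C_T\min\{1,\tau/t\},\qquad
\int_0^T\|L\|_2^2\,dt\le C_T\tau^2,\label{Lest}
\end{gather}
and $\|L_x\|_{H^m}\le C_T\tau\|u_0\|_{H^{m+2}}$.
\end{lemma}
\begin{proof}
By the low frequency expansions, $\Omega-\nu$ (for $|\zeta|\le\zeta_0$) and
$\phi/\Delta-1$ (for all $\zeta$) both have the form $\tau\xi\,n(\xi)$, with
$|n|\le C(1+|\xi|)$ and $|n'|\le C$. Moreover $|d-\nu|\le C\tau$ and
\[
e^{ia\xi t}(\hat K-\hat G)=\Big(\frac\phi\Delta-1\Big)e^{-d\xi^2t}
-\frac\phi\Delta\,t\xi^2(\Omega-d)\int_0^1e^{-(d+y(\Omega-d))\xi^2t}\,dy .
\]
Dividing by $i\xi$, we find that $\fm=e^{ia\xi t}\hat\Theta$ satisfies
\[
|\fm|\le C_T\tau(1+|\xi|)e^{-c\xi^2t},\qquad|\fm'|\le C_T\tau e^{-c\xi^2t}.
\]
Then \eqref{CB}, with $s=t$ and $A=C_T\tau t^{-1/2}$, gives \eqref{Theta}. Next,
\[
L=(\Theta+\tau\partial_xK_1-2a\tau K+\Sigma_x)*u_0 .
\]
The first two bounds in \eqref{Lest} follow from \eqref{Theta},
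Lemma~\ref{L:green} and $\|S-G\|_1\le C$. We also have
\[
|\hat L|\le C_T\big(\tau(1+|\xi|)e^{-c\xi^2t}+\min\{\eps,\tau|\xi|\}e^{-ct/\tau}\big)|\hat u_0| ,
\]
and the Plancherel theorem gives the last two bounds.
\end{proof}

\begin{lemma}\label{L:duh}
For $t\ge2$,
\[
\Big[\int_1^t\Gamma(t-s)*F(s)\,ds\Big]_{(t)}
\le C\int_1^{t/2}\|F(s)\|_{(s)}\,ds+Ct\sup_{t/2\le s\le t}\|F(s)\|_{(s)} .
\]
The same holds with $G$ in place of $\Gamma$.
\end{lemma}
\begin{proof}
Let $j\in\{0,1\}$ and $p\in\{1,\infty\}$. For $s\ge t/2$ we use
$\|\partial_x^j\Gamma(t-s)\|_1\le C(t-s)^{-j/2}$. For $s\le t/2$, both
$\|\partial_x^jK(t-s)\|_p$ and $\|\partial_x^j\cK(t-s)\|_1$ are at most
$Ct^{-\gamma_p-j/2}$. Young's inequality gives the claim. The kernel $G$ is treated
like $K$.
\end{proof}

\section{Decay estimates and convergence}

\paragraph{Decay of the conservative variable.}
Let $N(t)=\sup_{s\le t}\jb s^{1/2}\|u(s)\|_\infty$. Since $|h(u)|\le Cu^2$ and $u$ is
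bounded, Lemma~\ref{L:energy} gives, for $s\le t$,
\[
\|h(u)\|_1\le C\jb s^{-1/2},\qquad
\|h(u)\|_{3/2}\le C\|u\|_2^{4/3}\|u\|_\infty^{2/3}\le C\jb s^{-2/3}N(t)^{2/3},
\]
\[
\eps\|h(u)\|_\infty\le C\jb s^{-1/4}\|u\|_\infty^{1/2}\le C\jb s^{-1/2}N(t)^{1/2}.
\]
By \eqref{duhu} and Lemma~\ref{L:green}, for $t\ge1$,
\begin{align*}
\|u(t)\|_\infty&\le Ct^{-1/2}+\frac Ct\int_0^{t/2}\|h(u)\|_1\,ds
+C\int_{t/2}^t(t-s)^{-5/6}\|h(u)\|_{3/2}\,ds\\
&\quad+\frac C\eps\int_0^te^{-c(t-s)/\tau}\|h(u)\|_\infty\,ds
\ \le\ Ct^{-1/2}\big(1+N(t)^{2/3}+N(t)^{1/2}\big).
\end{align*}
Thus $N\le C(1+N^{2/3}+N^{1/2})$, and $N\le C$. By interpolation with $L^1$,
\begin{equation}\label{udecay}
\|u(t)\|_p\le C\jb t^{-\gamma_p},\qquad\|h(u(t))\|_p\le C\jb t^{-\gamma_p-1/2}.
\end{equation}

\paragraph{Decay of the dissipative variable.}
Let $\operatorname{osc}_\rho z=\sup_{|y|\le\rho}\|z(\cdot+y)-z\|_p$. We claim that
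\begin{equation}\label{osc}
\operatorname{osc}_\rho u(t)\le C\rho^{1/2}t^{-\gamma_p-1/4}
\qquad\text{for }t\ge1/2,\ \rho\ge\eps .
\end{equation}
The terms of \eqref{duhu} containing $\cK$ or $S^\sharp$ have $L^p$ norm at most
$C\eps t^{-\gamma_p-1/2}$, which is enough. For the other terms we apply to the
kernels the inequality
$\operatorname{osc}_\rho z\le C\rho^{1/2}\|z\|_p^{1/2}\|z_x\|_p^{1/2}$. When
$s\ge t/2$, we use its $L^1$ version. By \eqref{Kest} and \eqref{udecay}, these
terms contribute at most
\[
C\rho^{1/2}\Big(t^{-\gamma_p-1/4}+t^{-\gamma_p-3/4}\int_0^{t/2}\jb s^{-1/2}ds
+t^{-\gamma_p-1/2}\int_{t/2}^t(t-s)^{-3/4}ds\Big).
\]
This proves \eqref{osc}.

Now let $t\ge1$ in \eqref{duhq}. By Lemma~\ref{L:green} and \eqref{udecay}, the terms
containing the data, the integral containing $D\cK$, and the integral over
$[0,t/2]$ containing $DK=\partial_x^2K_1$ are all $O(t^{-\gamma_p-1/2})$ in $L^p$.
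For $s\ge t/2$, put $\rho=(t-s+\tau)^{1/2}$, $z=h(u(s))$ and
$z_\rho=\rho^{-1}\int_0^\rho z(\cdot+y)\,dy$. Then
\begin{align*}
\|DK(t-s)*z\|_p&\le\|\partial_xK_1\|_1\|\partial_xz_\rho\|_p
+\|\partial_x^2K_1\|_1\|z-z_\rho\|_p\le C\rho^{-2}\operatorname{osc}_\rho z\\
&\le C\rho^{-2}\|u(s)\|_\infty\operatorname{osc}_\rho u(s)
\le C(t-s)^{-3/4}t^{-\gamma_p-3/4}.
\end{align*}
Integrating over $[t/2,t]$, we obtain
\begin{equation}\label{qdecay}
\|q(t)\|_p\le Ct^{-\gamma_p-1/2},\qquad t\ge1 .
\end{equation}
This ends the proof of Theorem~\ref{T1}.

\paragraph{Convergence on bounded time intervals.}
Fix $T\ge1$. In this paragraph $0<t\le T$, the constants may depend on $T$, and
$j\in\{0,1\}$, $p\in\{1,\infty\}$. Let $Q=h(u)-h(w)$. The Duhamel formulas for $U$
and $W$ give $E=L+Y$, where $L$ is as in Lemma~\ref{L:compare} and
\begin{equation}\label{Y}
\begin{aligned}
Y(t)=&-\tau\Gamma(t)*q_0-\int_0^t(\Theta_x+\cK)(t-s)*h_\kappa(w)\,ds\\
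&+\kappa\int_0^t\Gamma(t-s)*w^3\,ds-\int_0^t\Gamma(t-s)*Q\,ds=:Y_1+Y_2+Y_3+Y_4 .
\end{aligned}
\end{equation}
We prove that
\begin{equation}\label{Yest}
[Y(t)]_{(t)}\le C\delta .
\end{equation}
Since $\tau\|q_0\|_1\le C\delta$ and $\eps\|q_0\|_\infty\le C$, Lemma~\ref{L:green}
gives $[Y_1]_{(t)}\le C\delta$. Also $[Y_3]_{(t)}\le C|\kappa|\le C\tau$. In $Y_2$, we
put all derivatives on the kernel when $s\le t/2$, and on $h_\kappa(w)$ when
$s\ge t/2$. By \eqref{Theta}, \eqref{cKest} and \eqref{wdecay},
\[
\|\partial_x^jY_2\|_p\le C\int_0^{t/2}\frac{\tau\,ds}{t^{1+j/2}}
+C\int_{t/2}^t\Big(\frac{\tau}{(t-s)^{1/2}s^{(j+1)/2}}+\frac{e^{-c(t-s)/\tau}}{s^{j/2}}\Big)ds
\le C\tau t^{-j/2}.
\]

We split $Y_4$ into three parts. First, $|Q|\le C(|L_x|+|Y_x|)$, so \eqref{Lest} gives
\[
\int_{t/2}^t\|\partial_x^j\Gamma(t-s)*Q\|_p\,ds
\le C\tau t^{-j/2}+C\int_{t/2}^t(t-s)^{-j/2}\|Y_x\|_p\,ds .
\]
Second, as $\|Q\|_p\le C$,
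\[
\int_0^{t/2}\|\partial_x^j\cK(t-s)*Q\|_p\,ds\le Ct\eps^{-j}e^{-ct/2\tau}\le C\tau t^{-j/2}.
\]
In the third part the bound $\|L_x\|_1\le C\min\{1,\tau/s\}$ would lose a logarithm.
Instead, we write $Q=h'(w)E_x+O(E_x^2)$. Since $Y_x=E_x-L_x$ is bounded,
\[
Q=\partial_x\big(h'(w)L\big)+Q_1,\qquad|Q_1|\le C\big(|Y_x|+L_x^2+|w_xL|\big).
\]
By \eqref{Lest} and \eqref{wdecay},
\[
\int_0^T\|L_x\|_2^2\,ds\le C\tau,\qquad\int_0^T\|w_x\|_2\|L\|_2\,ds\le C\tau,
\qquad\int_0^{t/2}\|L\|_1\,ds\le C\tau t^{1/2}.
\]
Moving the derivative of $h'(w)L$ onto $K$ and using \eqref{Kest}, we get
\[
\int_0^{t/2}\|\partial_x^jK(t-s)*Q\|_p\,ds
\le Ct^{-\gamma_p-j/2}\Big(\tau+\int_0^{t/2}\|Y_x\|_1\,ds\Big).
\]
Now $\|Y_x\|_{(s)}\le s^{-1/2}[Y]_{(s)}$. Hence $y(t)=[Y(t)]_{(t)}$ satisfies the
hypothesis of \eqref{gron} with $A=C\delta$, and \eqref{Yest} follows. Together with
\eqref{Lest}, it gives Theorem~\ref{T2} for $t\le1$, and
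\begin{equation}\label{Eshort}
[E(t)]_{(t)}\le C_T\delta,\qquad1\le t\le T .
\end{equation}

\paragraph{Convergence for large times.}
Set $r(z)=h(z)-bz^2/2$, $k=b/2\nu$ and $H(z)=\int_0^ze^{-ky}\,dy$. Define
\[
Z=H(U)-H(W),\qquad\eta=e^{-kU},\qquad\bar\eta=e^{-kW}.
\]
The weights $\eta,\bar\eta$ are bounded above and below, so $|Z|$ is comparable to
$|E|$. Moreover $\eta-\bar\eta=-kZ$, whence
\begin{equation}\label{inv}
E_x=\eta^{-1}(Z_x+kwZ),\qquad\|E_x\|_{(t)}\le Ct^{-1/2}[Z]_{(t)} .
\end{equation}
It is therefore enough to prove that
\begin{equation}\label{Zest}
[Z(t)]_{(t)}\le C\Lambda(t),\qquad t\ge1 .
\end{equation}

We have $\tau U_t^2-U_x^2=\tau v^2-u^2=\tau qP-\nu u^2$ and $k\nu=b/2$. By
\eqref{prim}, the quadratic term cancels:
\[
\cL H(U)=\eta\,\cL U-k\eta(\tau U_t^2-U_x^2)=-\eta\big(r(u)+k\tau qP\big).
\]
Similarly,
\begin{equation}\label{HW}
(D-\nu\partial_x^2)H(W)=\bar\eta\big((d-\nu)w_x-r(w)-\kappa w^3\big).
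\end{equation}
Let $V=(D-2a\partial_x)H(W)=\bar\eta(dw_x-h_\kappa(w)-2aw)$ and
$\tilde r(z)=r(z)+\kappa_\eps z^3$. Then $\cL Z=F_1+F_2+F_3$, with
\begin{align*}
F_1&=\bar\eta\,\tilde r(w)-\eta\,\tilde r(u),\\
F_2&=(\kappa-\kappa_\eps)\bar\eta w^3-(d-\nu)\bar\eta w_x,\\
F_3&=\kappa_\eps\eta u^3-k\tau\eta qP-\tau DV .
\end{align*}
For $s\ge1$, estimates \eqref{wdecay}, \eqref{udecay} and \eqref{qdecay} give
$|F_1|\le C(s^{-3/2}|Z|+s^{-1}|E_x|)$ and
\begin{equation}\label{Fest}
\|F_1\|_{(s)}\le\frac{C[Z]_{(s)}}{s^{3/2}},\qquad
\|F_2\|_{(s)}\le C\Big(\frac{|\kappa-\kappa_\eps|}s+\frac{d-\nu}{s^{1/2}}\Big),\qquad
\|F_3\|_{(s)}\le\frac{C\tau}s .
\end{equation}

The last bound alone would produce a logarithm, but $F_3$ has a cancellation. We
multiply the second equation of \eqref{CD} by $u$ and use the first one:
\[
uq=uh(u)-A_x-\tau DB,\qquad A=\tfrac12(\nu u^2+\tau q^2),\qquad B=au^2+uq .
\]
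Since $\eta_x=-ku\eta$ and $D\eta=kq\eta$, it follows that
\[
\eta uq=\tfrac b4\eta u^3+\eta\big(ur(u)-\tfrac12k\tau uq^2+k\tau qB\big)
-(\eta A)_x-\tau D(\eta B).
\]
Now $qP=2auq+q^2$, and $2ak\tau\cdot b/4=\kappa_\eps$. So the terms in $\eta u^3$
cancel, and $F_3=\tau(A_0+\partial_xA_1+DA_2)$ with
\[
A_0=-k\eta q^2-2ak\eta\big(ur(u)-\tfrac12k\tau uq^2+k\tau qB\big),\qquad
A_1=2ak\eta A,\qquad A_2=2ak\tau\eta B-V .
\]
By the decay estimates, $\|A_0\|_1\le Cs^{-3/2}$, $\|A_1\|_1\le Cs^{-1/2}$ and
$\|A_2\|_1\le C$. For $t\ge2$, an integration by parts gives
\begin{align*}
\int_1^{t/2}K(t-s)*F_3\,ds&=\tau K(t/2)*A_2(t/2)-\tau K(t-1)*A_2(1)\\
&\quad+\tau\int_1^{t/2}\big(K(t-s)*A_0+K_x(t-s)*A_1+DK(t-s)*A_2\big)\,ds .
\end{align*}
By \eqref{Kest}, the $[\,\cdot\,]_{(t)}$ norm of this expression is at most
\[
C\tau+C\tau\int_1^{t/2}\big(s^{-3/2}+t^{-1/2}s^{-1/2}+t^{-1}\big)\,ds\le C\tau .
\]
The corresponding integral with $\cK$ has norm at most
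$C\tau\eps^{-1}t^2e^{-ct/2\tau}\le C\tau$. The integral over $[t/2,t]$ is $O(\tau)$
by \eqref{Fest}, as in Lemma~\ref{L:duh}. Hence
\begin{equation}\label{F3}
\Big[\int_1^t\Gamma(t-s)*F_3(s)\,ds\Big]_{(t)}\le C\tau,\qquad t\ge2 .
\end{equation}

We apply \eqref{duh} to $Z$ with $t_0=1$. By \eqref{Eshort} with $T=1$, we have
$[Z(1)]_{(1)}\le C\delta$. By \eqref{qdecay} and \eqref{wdecay}, the function
$DZ=-\eta q-\bar\eta(dw_x-h_\kappa(w))$ is bounded in $L^1\cap L^\infty$ at time $1$.
So, for $t\ge2$, the first two terms of \eqref{duh} are $O(\delta)$ in
$[\,\cdot\,]_{(t)}$. Let $n(t)=\sup_{1\le s\le t}[Z(s)]_{(s)}$. Lemma~\ref{L:duh},
\eqref{Fest} and \eqref{F3} give, for $t\ge T\ge2$,
\[
[Z(t)]_{(t)}\le C\Lambda(t)+C\int_1^{t/2}\frac{n(s)}{s^{3/2}}\,ds+\frac{Cn(t)}{t^{1/2}}
\le C\Lambda(t)+Cn(T)+CT^{-1/2}n(t),
\]
with $C$ independent of $T$. We fix $T$ such that $CT^{-1/2}\le1/2$. By
\eqref{Eshort}, $n(T)\le C_T\delta$. As $\Lambda$ is nondecreasing, \eqref{Zest}
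follows, and Theorem~\ref{T2} is proved.

\paragraph{Higher derivatives.}
We prove Theorem~\ref{T3}, with constants depending on $m$. We first show that
\begin{equation}\label{uder}
\|\partial_x^nu(t)\|_2\le C\jb t^{-1/4-n/2},\qquad n\le m+1 .
\end{equation}
The terms of \eqref{duhu} containing the data satisfy this bound. As
$h(0)=h'(0)=0$, the Moser inequality gives
\[
\|\partial_x^nh(u)\|_2\le C\|u\|_\infty\|\partial_x^nu\|_2\le C\jb s^{-1/2}\|\partial_x^nu\|_2 .
\]
Let $N_n(t)=\sup_{s\le t}\jb s^{1/4+n/2}\|\partial_x^nu(s)\|_2$. By \eqref{gron},
$N_n(T)\le C_T$ for every $T\ge1$. Let $t\ge T$ and $0<\sigma<1/2$. After $n$
derivatives, the $L^2$ norm of the integral in \eqref{duhu} is bounded by
\begin{multline*}
C_\sigma t^{-3/4-n/2}\int_0^{(1-\sigma)t}\|h(u)\|_1\,ds
+C\int_{(1-\sigma)t}^t\frac{\|\partial_x^nh(u)\|_2}{(t-s)^{1/2}}\,ds
+\frac C\eps\int_0^te^{-c(t-s)/\tau}\|\partial_x^nh(u)\|_2\,ds\\
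\le t^{-1/4-n/2}\big(C_\sigma+C(\sigma^{1/2}+T^{-1/2})N_n(t)\big).
\end{multline*}
Taking $\sigma$ small and $T$ large, we obtain \eqref{uder}. The function $w$
satisfies \eqref{uder} for $n\le m+2$, by \eqref{gron} for $t\le1$ and by
\eqref{wdecay} for $t\ge1$.

Write $Q=E_x\int_0^1h'(w+yE_x)\,dy$. By \eqref{uder} and the Sobolev inequality, the
$l$-th derivative of the integral is $O(\jb t^{-(l+1)/2})$ in $L^\infty$ for
$l\le m$. Thus, for $n\le m$,
\begin{equation}\label{Qder}
\|\partial_x^nQ(t)\|_2\le C\jb t^{-5/4-n/2}X(t),\qquad
X(t)=\sup_{s\le t}\sum_{l\le m}\jb s^{3/4+l/2}\|\partial_x^lE_x(s)\|_2 .
\end{equation}

Let $t\le2$. By Lemma~\ref{L:compare}, $\|L_x\|_{H^m}\le C\tau$. In $Y_1$, $Y_2$ and
$Y_3$ we put all derivatives on $q_0$, $h_\kappa(w)$ and $w^3$. Using \eqref{Theta}
with $j=0$ and Lemma~\ref{L:green}, we get
$\|\partial_x(Y_1+Y_2+Y_3)\|_{H^m}\le C\delta_m$. Then \eqref{Qder} and \eqref{gron}
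give $X(2)\le C\delta_m$.

Let $t\ge2$, $n\le m$ and $0<\sigma<1/2$. We apply \eqref{duh} to $E_x=u-w$ with
$t_0=(1-\sigma)t$. We have
\[
\cL E_x=-Q_x+F,\qquad F=\kappa(w^3)_x-(d-\nu)w_{xx}-\tau D(Dw-2aw_x),
\]
and $DE_x=-\partial_x\tilde q$ with $\tilde q=q-h_\kappa(w)+dw_x$. By \eqref{wdecay},
\[
\int_{t_0}^t\|\partial_x^nF\|_2\,ds\le C\big(\tau+(d-\nu)\sqrt t\,\big)t^{-3/4-n/2}.
\]
By \eqref{Kest}, Theorem~\ref{T2} and \eqref{qdecay},
\[
\big\|\partial_x^n\big(S^\flat(\sigma t)*E_x(t_0)-\tau K_x(\sigma t)*\tilde q(t_0)\big)\big\|_2
\le C_\sigma\Lambda(t)\,t^{-3/4-n/2}.
\]
Formula \eqref{duhq} and \eqref{uder} give the crude bound
$\|\tilde q(t_0)\|_{H^m}\le Ct/\tau$. So the corresponding terms with $S^\sharp$ and
$\cK$ are at most $C\eps^{-1}te^{-c\sigma t/\tau}\le C_\sigma\tau t^{-3/4-m/2}$ in
$H^m$. Finally, by \eqref{Qder}, the term containing $Q_x$ contributes at most
$C\sigma^{1/2}t^{-3/4-n/2}X(t)$. Altogether,
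\[
X(t)\le C_\sigma\Lambda_m(1+t)+C\sigma^{1/2}X(t).
\]
Choosing $\sigma$ small ends the proof of Theorem~\ref{T3}.

\section{Optimality of the rates}
We now prove Theorem~\ref{T4}. The data are no longer assumed to be smooth. The
bound \eqref{Zest} persists under approximation, and $w$ is smooth for $t>0$. We
write $y=(x-at)/\sqrt t$. Let $k_d=b/2d$ and $H_d(z)=\int_0^ze^{-k_ds}\,ds$. The
solution of \eqref{chi} is
\[
\chi_d=\frac{H_d(m_0)\,g_d}{\eta_d},\qquad
\eta_d(y)=1-k_dH_d(m_0)\int_{-\infty}^yg_d ,
\]
and $\eta_d$ lies between $1$ and $e^{-k_dm_0}$.

We first recall why $w$ converges to the diffusion wave, a known fact \cite{EZ}. As
in \eqref{HW}, the function $\psi=H_d(W)$ solves
$(D-d\partial_x^2)\psi=-e^{-k_dW}(r(w)+\kappa w^3)$, and the right hand side is
$O(1/s)$ in $\|\cdot\|_{(s)}$. By Lemma~\ref{L:duh}, its contribution to $\psi_x$
after time $1$ is $O(t^{-1/2}\log t)$ in $\|\cdot\|_{(t)}$. The function
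$\psi_x(1)$ is integrable, with integral $H_d(m_0)$, and $w=\psi_x/(1-k_d\psi)$.
Therefore, as $t\to\infty$,
\begin{equation}\label{wave}
\|\psi_x-H_d(m_0)G\|_{(t)}+\|e^{-k_dW}-\eta_d(y)\|_\infty
+\|w-t^{-1/2}\chi_d(y)\|_{(t)}\longrightarrow0 .
\end{equation}
Let $w^*$, with primitive $W^*$, be the solution of \eqref{par} for
$(d,\kappa)=(\nu,\kappa_\eps)$. By Theorem~\ref{T2},
\begin{equation}\label{star}
\|u-w^*\|_{(t)}\le Ct^{-1/2},\qquad t\ge1 .
\end{equation}

\paragraph{Proof of (i).}
The value of the limit follows from \eqref{star} and from \eqref{wave}, applied to
$w$ and $w^*$. By \eqref{chi}, the difference $z=\chi_\nu-\chi_d$ satisfies
\[
(d-\nu)\chi_d'=\nu z'-\tfrac12\big(b(\chi_\nu+\chi_d)-y\big)z .
\]
Multiplying by $\chi_d'$ and integrating by parts, we get
$(d-\nu)\|\chi_d'\|_2^2\le C\|z\|_p$. If $m_0\ne0$, then $\|\chi_d'\|_2$ is bounded
below for $1-\theta^2\le d\le1$, and (i) follows.

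\paragraph{Proof of (ii).}
Here $d=\nu$. Let $Z^*=H(W^*)-H(W)$. Applying \eqref{Zest} to $w$ and to $w^*$, we
get $[Z^*]_{(t)}\le C(1+\log t)$. By \eqref{HW},
\[
(D-\nu\partial_x^2)Z^*=F_1^*+(\kappa-\kappa_\eps)\bar\eta w^3,
\]
where $F_1^*$ is $F_1$ with $w^*$ in place of $u$. As in \eqref{Fest},
$\|F_1^*\|_{(s)}\le Cs^{-3/2}(1+\log s)$. By Lemma~\ref{L:duh}, the contributions of
$F_1^*$ and of $Z^*(1)$ to $[Z^*]_{(t)}$ are bounded. Next, \eqref{wave} gives
\[
\|\bar\eta w^3-\Psi_s\|_{(s)}=o(1/s),\qquad
\Psi_s(x)=s^{-3/2}\Psi\Big(\frac{x-as}{\sqrt s}\Big),\qquad\Psi=H(m_0)g_\nu\chi_\nu^2 .
\]
The difference $\bar\eta w^3-\Psi_s$ contributes $o(\log t)$, and the integral of
$G(t-s)*\Psi_s$ over $[t/2,t]$ contributes $O(1)$. For $s\le t/2$, the mean value
theorem gives
\[
\Big[G(t-s)*\Psi_s-s^{-1}G(t)\int\Psi\Big]_{(t)}\le Cs^{-1}(s/t)^{1/2}.
\]
Integrating in $s$, we conclude that
\[
\Big[Z^*(t)-(\kappa-\kappa_\eps)\,G(t)\log t\int\Psi\Big]_{(t)}=o(\log t).
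\]
As in \eqref{inv}, $w^*-w=e^{kW^*}(Z^*_x+kwZ^*)$. Since $\eta_\nu'=-k\chi_\nu\eta_\nu$,
we have $(g_\nu'+k\chi_\nu g_\nu)/\eta_\nu=\chi_\nu'/H(m_0)$. Using \eqref{wave} again,
\[
\Big\|w^*-w-(\kappa-\kappa_\eps)\frac{\log t}t\,\chi_\nu'(y)\int g_\nu\chi_\nu^2\Big\|_{(t)}
=o(t^{-1/2}\log t).
\]
Together with \eqref{star}, this proves (ii).

\paragraph{Proof of (iii).}
If the claim fails, then along a sequence $\eps\to0$ we have $(u-w)/\tau\to0$ in
$L^1_{\rm loc}((0,\infty)\times\R)$. The same holds for $(f(u)-f(w))/\tau$, because
$u$ is uniformly bounded. By \eqref{JX} and \eqref{limit},
\[
\partial_t^2u=-\tau^{-1}\big((\partial_t-\partial_x^2)(u-w)+\partial_x(f(u)-f(w))\big).
\]
Passing to the limit in the sense of distributions, we find $\partial_t^2w=0$ for
$t>0$. Since $\|w(t)\|_\infty\to0$ as $t\to\infty$, it follows that $w=0$. Hence
$u_0=0$, a contradiction.

\begin{remark}
The first term of $\Lambda$ cannot be improved either. Take $f=0$, $\lambda=1$,
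$u_0=0$ and $v_0\ge0$. Then $w=0$ and $u=-\tau\Gamma_x*v_0$. By the Plancherel
theorem and \eqref{cKest},
\[
\lim_{t\to\infty}t^{3/4}\|u(t)-w(t)\|_2=\eps^2\|v_0\|_1\|g_1'\|_2 .
\]
So both the exponent $3/4$ and the dependence of $\delta$ on $v_0$ are attained. In
particular, for data with $\|v_0\|_1$ of order $1/\eps$, the order $\eps$ given by
Theorem~\ref{T2} is the best possible.
\end{remark}

\end{document}
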